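\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\title{Exact reconstruction of a nonlinear stochastic wave from its traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a wave driven by multiplicative noise can be recovered exactly
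from lower-dimensional data. In one space dimension, let the noise be white in
time and fractional in space with Hurst index $H\in(1/4,1)$, and let the
diffusion coefficient $F$ be Lipschitz, analytic and nonconstant. Then the
traces of the solution on two arbitrarily short parallel segments joined by
characteristics determine, almost surely, both the solution between them and
the function $F^2$. This gives strongly consistent nonparametric estimators
from two discretely sampled time series. On a finite string driven by white
noise, one sensor suffices. In dimensions two and three, a single snapshot of
a compactly supported wave determines its whole past, and analyticity is not
needed. Exact reconstruction is impossible for additive noise.
\end{abstract}

\noindent\textbf{Keywords.} Stochastic wave equation; rough noise; quadratic
covariation; observability; nonparametric estimation.

\noindent\textbf{MSC 2020.} 60H15; 60G17; 35R30; 62M40.

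\section{Introduction and main results}\label{sec:intro}

Let $u$ solve the stochastic wave equation
\begin{equation}\label{eq:SWE}
\begin{cases}
\partial_t^2u=\partial_x^2u+F(u)\dot W,&t>0,\ x\in\R,\\
u(0,\cdot)=u_0,\qquad \partial_tu(0,\cdot)=v_0,
\end{cases}
\end{equation}
where $W$ is Brownian in time and fractional Brownian in space, with Hurst
index $H\in(1/4,1)$. The solution theory is due to Walsh~\cite{Walsh} and
Dalang~\cite{Dalang} for $H\ge1/2$, and to Liu, Hu and Wang~\cite{LHW} in the
rough case $H<1/2$.

For the heat equation, a small increment of the solution is close to $F(u)$
times a Gaussian increment; see, for example,~\cite{FKM}. One can therefore
read $F^2$ from the variations of a single trace. Huang and
Khoshnevisan~\cite{HK} showed that this argument breaks down for waves. The
quadratic variation of a trace involves integrals of $F^2(u)$ along
characteristics, where $u$ is not observed.

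Huang, Oh and Okamoto~\cite{HOO} restored locality for $H=1/2$ by taking mixed
increments in the two null directions. R.~Li and Wang~\cite{LW} proved the
corresponding linearization for $H\in(1/4,1/2)$, and used it to estimate
$\theta$ in a coefficient $\theta F$ with $F$ known. They describe this as a
partial answer to a problem of Assaad, Gamain and
Tudor~\cite[Remark~5.2]{AGT}, and they review earlier results for $H\ge1/2$.
Damped Klein--Gordon equations are treated in~\cite{RW,YLW}. The estimators
in~\cite{LW,RW,YLW} need the solution on a two-dimensional grid. For additive
noise, one-parameter observations are enough~\cite{AGT,TTZ}.

We ask how much one-parameter observations reveal in the nonlinear case. We
find that two traces determine the function $F^2$, and also all the unobserved
values of the solution between them. Throughout, we write
$$g=F^2.$$

\begin{condition}\label{cond:main}
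The coefficient, the data and the solution satisfy the following.
\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item $F$ is globally Lipschitz, and $g$ is real analytic on $\R$ and not
constant.
\item $u_0$ is locally Lipschitz, $v_0$ is locally bounded, and $F\circ u_0$
does not vanish identically on any interval.
\item $u$ is a continuous mild solution of~\eqref{eq:SWE}. For every $p\ge2$,
uniformly for $z,z'$ in compact subsets of $[0,\infty)\times\R$,
$$\norm{u(z)}_{L^p(\Omega)}\le C,\qquad
\norm{u(z)-u(z')}_{L^p(\Omega)}\le C|z-z'|^H.$$
\end{enumerate}
\end{condition}

For $H\ge1/2$, (A3) is a standard consequence of (A1) and (A2). For $H<1/2$ it
holds under~\cite[Condition~1.1]{LW}, by Theorem~2.1 and Proposition~2.3 of
that paper. Admissible coefficients include $F(y)=y$, $\sin y$ and $\tanh y$.
In particular, the model simulated in~\cite{LW} is covered. The last part of
(A2) is automatic if $F$ has no zeros.

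Let $S$ be a compact segment of positive length in the half-plane $\{t>0\}$.
Let $n\in\{(1,1),(1,-1)\}$ be a null vector not parallel to $S$, let $L>0$, and
set
$$S'=S+Ln,\qquad \mathcal P=S+[0,L]\,n.$$
Thus $S$ and $S'$ are opposite sides of the parallelogram $\mathcal P$. Spaces
of continuous functions carry the topology of locally uniform convergence.

\begin{theorem}[Reconstruction from two traces]\label{thm:main}
There is a Borel map
$$\mathcal R:C(S\cup S')\longrightarrow C(\mathcal P)\times C(\R),$$
depending only on $H$, $S$, $n$ and $L$, such that under
Condition~\ref{cond:main},
$$\mathcal R\big(u|_{S\cup S'}\big)=\big(u|_{\mathcal P},\,F^2\big)
\qquad\text{almost surely.}$$
\end{theorem}

The map uses no knowledge of $F$, of the initial data, or of the noise.
Horizontal and vertical segments give the following two statements.
\begin{itemize}
\item For $0<t_1<t_2$, the snapshots $u(t_1,\cdot)$ and $u(t_2,\cdot)$
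determine $u$ on $[t_1,t_2]\times\R$. In other words, the bridges of the
equation between positive times are deterministic.
\item For $x_1<x_2$, the time series $u(\cdot,x_1)$ and $u(\cdot,x_2)$
determine $u(t,x)$ whenever $x_1\le x\le x_2$ and $t\ge\min\{x-x_1,x_2-x\}$.
\end{itemize}
In both cases the data also determine the forcing
$F(u)\dot W=(\partial_t^2-\partial_x^2)u$ in the interior of the region. The
theorem fails for constant $F\neq0$, and analyticity cannot be replaced by
smoothness; see Remark~\ref{rem:sharp}.

We prove three further results. Theorem~\ref{thm:estimator} gives strongly
consistent estimators of $F^2$ and $u|_{\mathcal P}$ from discrete samples of
the two traces. Theorem~\ref{thm:string} shows that on a finite string one
sensor suffices, at any interior point other than the midpoint.
Theorem~\ref{thm:snapshot} shows that in dimensions two and three one snapshot
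determines the entire past. We do not settle the case of a single trace on the
infinite line, and we obtain no rates for the estimators.

The idea of the proof is as follows. The wave that crosses $S$ is already
rough, and it carries its small-scale oscillations along the characteristics
to $S'$. Suppose that some functional of the unknown profile along a
characteristic has been identified. Its covariation with the first trace is
its derivative under a constant shift of the profile. Its covariation with the
second trace gives a derivative in another direction. These two derivations do
not commute, and together they generate a Radon transform from which the
profile can be read.

The case $z=z'$, $H=1/2$ of our covariation formula
(Proposition~\ref{prop:cov}) goes back to~\cite{HK}. For $H<1/2$ we rely on
the localized energy estimate of~\cite{LW}. The use of quadratic variation to
extract exact information about a hidden state is known in
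filtering~\cite{CKX}. Iterated Lie derivatives are the classical tool of
nonlinear observability~\cite{HermannKrener}, and time-lagged
cross-correlations are the basis of passive imaging~\cite{GP}. The first step
of Theorem~\ref{thm:snapshot} combines the idea of recovering the local
strength of a random field from one realization~\cite{LPS} with the Fourier
inversion of the light-ray transform~\cite{Stefanov}.

Section~\ref{sec:cov} computes the covariation of two parallel traces.
Section~\ref{sec:calculus} develops the calculus along characteristics and
proves Theorem~\ref{thm:main}. Section~\ref{sec:applications} treats
estimation and the two single-trace theorems.

\section{Covariation estimates}\label{sec:cov}

\subsection{Framework}

Let $\Hh$ be the Hilbert space of the spatial covariance, so that
$\norm{\1_I}_\Hh^2=|I|^{2H}$ for a bounded interval $I$. We write
$\norm{\cdot}_p$ for the norm of $L^p(\Omega)$. For $z=(t,x)$, the mild
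formulation is
\begin{equation}\label{eq:mild}
u(z)=I_0(z)+\frac12\int_{C(z)}F(u(s,y))\,W(\mathrm ds,\mathrm dy),\qquad
C(z)=\{(s,y):s>0,\ |x-y|<t-s\},
\end{equation}
where $I_0$ is the free wave. For $t<0$ we set $u(t,x)=I_0(t,x)=u_0(x)$. Then
\eqref{eq:mild} and (A3) hold on $\R^2$, and $I_0$ is locally Lipschitz. Put
$$\kappa=\tfrac12\min\{H,1-H\}\in(0,\tfrac14].$$

\begin{lemma}\label{lem:basic}
Let $h>0$ and $p\ge2$.
\begin{itemize}
\item[(i)] Let $f$ be predictable, with $f(s,\cdot)$ vanishing outside a
deterministic interval $I_s$ of length at most $h$. Suppose that
$\norm{f(s,y)}_p\le M_0$ and $\norm{f(s,y)-f(s,y')}_p\le M_1|y-y'|^H$ for
$y,y'\in I_s$. Then
$$\Big\lVert\int_{s_1}^{s_2}\!\!\int_\R f\,\mathrm dW\Big\rVert_p
\le C(s_2-s_1)^{1/2}\big(M_0h^H+M_1h^{2H}\big).$$
\item[(ii)] If $I$ and $I'$ are intervals of length at most $h$, with
endpoints $y$ and $y'$ respectively, then
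$$|\langle\1_I,\1_{I'}\rangle_\Hh|\le Ch^{2H}\big(1+|y-y'|/h\big)^{-2\kappa}.$$
\end{itemize}
\end{lemma}

\begin{proof}
For $H<1/2$, part (i) is the moment inequality~\cite[Proposition~2.3]{LHW}
combined with~\cite[Lemma~2.4]{LW}, which applies because $H>1/4$. For
$H\ge1/2$ the covariance is a nonnegative measure, and the Burkholder and
Minkowski inequalities give (i) without the term in $M_1$.

For (ii), use the Cauchy--Schwarz inequality if $|y-y'|\le4h$. Otherwise the
inner product equals $H(2H-1)\int_I\int_{I'}|w-w'|^{2H-2}\dd w\dd w'$. This is
$O(h^2|y-y'|^{2H-2})$, and $2\kappa\le2-2H$.
\end{proof}

\subsection{Covariation of parallel traces}

Let $m\ge0$ and $h=2^{-m}$. For $X:[0,1]\to\R$ write
$\Delta_jX=X((j+1)h)-X(jh)$. For a closed dyadic interval $J\subset[0,1]$, set
$$[X,Y]_m(J)=h^{1-2H}\sum_{j:\,[jh,(j+1)h]\subset J}\Delta_jX\,\Delta_jY.$$
We write $\{X,Y\}=f$ if $f$ is continuous and $[X,Y]_m(J)\to\int_Jf$ for every
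dyadic $J$. This bracket is defined path by path. It is also local: on a
relatively open subset of $[0,1]$, it depends only on the restrictions of $X$
and $Y$ to that set.

Parametrize $S=\{z_0+\tau e:0\le\tau\le1\}$, and define the traces
$$U_z(\tau)=u(z+\tau e),\qquad z\in\R^2,\quad 0\le\tau\le1.$$
The null coordinates of a vector $z=(t,x)$ are $z_\pm=t\mp x$. Define
$$A^\pm(t,x)=\frac14\int_0^{t\vee0}g\big(u(t-r,x\mp r)\big)\dd r.$$
If $z$ and $z'$ lie on a common characteristic, let $z\wedge z'$ be the earlier
of the two. Set
\begin{equation}\label{eq:c}
c_{z,z'}(\tau)=\sum_{\iota\in\{+,-\}:\ z_\iota=z'_\iota}
|e_\iota|^{2H}A^\iota(z\wedge z'+\tau e)
\end{equation}
and
$$\mathrm{err}_m(J;z,z')=\Big|[U_z,U_{z'}]_m(J)-\int_Jc_{z,z'}\Big|.$$
Finally, let $\delta(z,z')$ be the smallest nonzero number among $1$,
$|z_+-z'_+|$ and $|z_--z'_-|$.

\begin{proposition}\label{prop:cov}
Assume Condition~\ref{cond:main}. Uniformly in $m$, in $J$, and in $z,z'$ from
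a compact set,
\begin{equation}\label{eq:cov}
\norm{\mathrm{err}_m(J;z,z')}_2\le C\,2^{-\kappa m}\,\delta(z,z')^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
\textit{Step 1: Reduction to two strips.}
Write $z+jhe=(t_j,x_j)$. For $s<t_j$, the section of $C(t_j,x_j)$ at time $s$
has endpoints
$$y_j^\pm(s)=x_j\mp(t_j-s)=\pm(s-z_\pm-jhe_\pm).$$
Put
$$\chi_j^\pm(s)=\pm\big(\1_{(y_{j+1}^\pm(s),\infty)}-\1_{(y_j^\pm(s),\infty)}\big).$$
Up to sign, this is the indicator of an interval of length $|e_\pm|h$ with
endpoint $y_j^\pm(s)$. It depends on $z$ only through $z_\pm$. For
$0<s<t_j\wedge t_{j+1}$, the indicators of the two consecutive cones differ by
$\chi_j^+(s)+\chi_j^-(s)$. Define the martingales
$$N_j^\pm(s)=\frac12\int_0^s\!\!\int_\R\1_{\{r<t_j\}}
F\big(u(r,y_j^\pm(r))\big)\,\chi_j^\pm(r)(y)\,W(\mathrm dr,\mathrm dy),$$
and let $N_j^\pm$ be their terminal values. For every $p\geq 2$,
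\begin{equation}\label{eq:strips}
\sup_s\norm{N_j^\pm(s)}_p\le Ch^H,\qquad
\norm{\Delta_jU_z-N_j^+-N_j^-}_p\le Ch^{H+2\kappa}.
\end{equation}
Indeed, by (A3) and Lemma~\ref{lem:basic}(i), freezing $F(u)$ across each strip
costs $O(h^{2H})$. The times between $t_j$ and $t_{j+1}$ contribute
$O(h^{H+1/2})$, and $I_0$ contributes $O(h)$.

Use primes for the objects attached to $z'$. By~\eqref{eq:strips},
\begin{equation}\label{eq:products}
[U_z,U_{z'}]_m(J)=\sum_{\iota,\iota'}h^{1-2H}\sum_jN_j^\iota N_j'^{\iota'}
+O(h^{2\kappa})\qquad\text{in }L^2(\Omega).
\end{equation}

\textit{Step 2: Correlations between strips.}
Let $\varrho(\chi,\chi')=\int_0^{T_0}|\langle\chi(s),\chi'(s)\rangle_\Hh|\dd s$,
where $T_0$ bounds all the times involved. Two strips of the same family stay
at a constant distance, equal to the difference of their null coordinates.
Lemma~\ref{lem:basic}(ii) gives
\begin{equation}\label{eq:rho1}
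\sum_{j,l}\varrho(\chi_j^\iota,\chi_l^\iota)
\le Ch^{2H}\sum_{j,l}(1+|j-l|)^{-2\kappa}\le Ch^{2H-2+2\kappa}.
\end{equation}
(If $e_\iota=0$, the left side vanishes.) For strips of opposite families the
distance has the form $|2s-c|$, and $|2s-c|^{-2\kappa}$ is integrable on
$[0,T_0]$ uniformly in $c$. Hence
\begin{equation}\label{eq:rho2}
\varrho(\chi_j^\iota,\chi_j'^{\iota'})\le Ch^{2H+2\kappa}\delta(z,z')^{-1/2}
\qquad\text{unless }\iota=\iota'\text{ and }z_\iota=z'_\iota.
\end{equation}

\textit{Step 3: It\^o's formula.}
We have
$$N_j^\iota N_j'^{\iota'}=\langle N_j^\iota,N_j'^{\iota'}\rangle
+\int N_j'^{\iota'}\mathrm dN_j^\iota+\int N_j^\iota\,\mathrm dN_j'^{\iota'}.$$
By the isometry, H\"older's inequality, \eqref{eq:strips} and~\eqref{eq:rho1},
$$\E\Big(\sum_j\int N_j'^{\iota'}\mathrm dN_j^\iota\Big)^2
\le Ch^{2H}\sum_{j,l}\varrho(\chi_j^\iota,\chi_l^\iota)\le Ch^{4H-2+2\kappa}.$$
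The other stochastic integrals satisfy the same bound. Together they
contribute $O(h^\kappa)$ to~\eqref{eq:products}.

The brackets covered by~\eqref{eq:rho2} contribute
$O(h^{2\kappa}\delta^{-1/2})$. In the remaining case the two strips coincide,
and
\begin{equation}\label{eq:diagonal}
\langle N_j^\iota,N_j'^{\iota}\rangle=|e_\iota h|^{2H}A^\iota(z\wedge z'+jhe).
\end{equation}
These terms form a Riemann sum for $\int_Jc_{z,z'}$. Its error is $O(h^H)$ in
$L^2(\Omega)$, by (A3).
\end{proof}

\subsection{Regular pairs}\label{subsec:regular}

We now record the path properties that will be used. By reflection in $x$ we
may take $n=(1,1)$, so that $e_+\ne0$. Set $\bar n=(1,-1)$ and $z_1=z_0+Ln$,
and let $T$ be the largest time coordinate on $S'$. Let $\mu$ be the sum of
the unit masses at $z_0$ and $z_1$ and of the images of Lebesgue measure under
$$[0,L]\ni r\mapsto z_0+rn,\qquad [0,T]\ni r\mapsto z_1-r\bar n.$$
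Choose $\mathcal D=[0,T]\times[-B,B]$ so large that $U_z$ and $c_{z,z'}$ depend
only on $u|_{\mathcal D}$ and $g$ when $z,z'\in\operatorname{supp}\mu$. Here
functions on $\mathcal D$ are extended to $t<0$ by $u(t,x)=u(0,x)$.

Let $\mathscr K_0$ be the set of nonconstant real analytic $g\ge0$ such that
$\sqrt g$ is Lipschitz. Each such function satisfies
\begin{equation}\label{eq:growth}
g(y)\le C(1+y^2),\qquad |g'(y)|\le C(1+|y|).
\end{equation}
The quantity $\mathrm{err}_m$ makes sense for every deterministic pair
$(u,g)\in C(\mathcal D)\times\mathscr K_0$. We call the pair
\emph{$K$-regular} if $\norm u_{C^{H/2}(\mathcal D)}\le K$ and, for all $m$ and
all dyadic $J$,
\begin{equation}\label{eq:regular}
\int\big(\mathrm{err}_m(J;z,z_0)+\mathrm{err}_m(J;z,z_1)
+\mathrm{err}_m(J;z,z)\big)\,\mu(\mathrm dz)\le K|J|^{-2}2^{-\kappa m/2}.
\end{equation}
We call it \emph{regular} if it is $K$-regular for some integer $K$. We call it
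\emph{active} if the continuous function
$$a(\tau)=|e_+|^{2H}A^+(z_0+\tau e)$$
is positive on a dense subset of $[0,1]$.

\begin{lemma}\label{lem:regular}
Under Condition~\ref{cond:main}, the pair $(u|_{\mathcal D},F^2)$ is almost
surely regular and active.
\end{lemma}

\begin{proof}
The H\"older bound follows from (A3) and Kolmogorov's criterion. The functions
$\delta(z,z_0)^{-1/2}$, $\delta(z,z_1)^{-1/2}$ and $\delta(z,z)^{-1/2}$ are
$\mu$-integrable. By~\eqref{eq:cov}, the left side of~\eqref{eq:regular} has
expectation at most $C2^{-\kappa m}$. Multiply it by $|J|^22^{\kappa m/2}$ and
sum over $m$ and $J$. The sum has finite expectation, which proves regularity.

The characteristic defining $a(\tau)$ has positive length and starts at
$(0,-z_{0,+}-\tau e_+)$. By (A2), $g(u)$ is positive at this point for a dense
set of $\tau$. For these $\tau$, continuity gives $a(\tau)>0$.
\end{proof}

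\section{Characteristic calculus and exact reconstruction}\label{sec:calculus}

\subsection{Covariations as derivations}

Fix a regular pair $(u,g)$. The observed traces are $X=U_{z_0}$ and
$Y=U_{z_1}$. The unknown profiles along the characteristics are
$$\gamma_\tau(r)=u(z_0+\tau e+rn),\qquad 0\le r\le L.$$

Let $\mathscr F$ be the linear span of the functionals on $C[0,L]$ of the form
$$\Phi(\gamma)=\int_{[0,L]^q}k(r_1,\dots,r_q)\prod_{i=1}^q\phi_i(\gamma(r_i))
\dd r_1\cdots\mathrm dr_q,$$
where $k$ is bounded and measurable and $\phi_i\in C^\infty(\R)$. The simplest
ones are
$$\Phi_\phi(\gamma)=\int_0^L\phi(\gamma(r))\dd r.$$
Each $\Phi\in\mathscr F$ is smooth. Its derivative has the form
$w\mapsto\int_0^L\Phi'(\gamma;r)w(r)\dd r$, where
$\gamma\mapsto\Phi'(\gamma;\cdot)\in L^\infty$ is Lipschitz on bounded sets.
For $\psi\in C(\R)$, define
$$\partial\Phi(\gamma)=\int_0^L\Phi'(\gamma;r)\dd r,\qquad
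V_\psi\Phi(\gamma)=\int_0^L\Phi'(\gamma;r)\int_0^r\psi(\gamma(r'))\dd r'\dd r.$$
For smooth $\psi$, both operators map $\mathscr F$ into itself. The symmetry of
the second derivative of $\Phi$ gives
\begin{equation}\label{eq:commutator}
\partial V_\psi-V_\psi\partial=V_{\psi'}.
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\nu=|e_+|^{2H}/4$. For a regular pair, $\{X,Y\}=a$, and for every
$\Phi\in\mathscr F$,
\begin{equation}\label{eq:chain}
\{\Phi(\gamma),X\}=a\,\partial\Phi(\gamma),\qquad
\{\Phi(\gamma),Y-X\}=\nu\,V_g\Phi(\gamma).
\end{equation}
Moreover, $Q=\{Y,Y\}-\{X,Y\}$ is well defined, and
\begin{equation}\label{eq:seed}
\{Q,X\}=\nu a\,\Phi_{g'}(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
For $0<r<L$, formula~\eqref{eq:c} reads
\begin{equation}\label{eq:densities}
c_{z_0+rn,z_0}(\tau)=a(\tau),\qquad
c_{z_0+rn,z_1}(\tau)=a(\tau)+\nu\int_0^rg(\gamma_\tau(r'))\dd r'.
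\end{equation}
The two atoms of $\mu$ in~\eqref{eq:regular} give $\{X,Y\}=a$ and
\begin{equation}\label{eq:Q}
Q=\nu\Phi_g(\gamma)+b,\qquad b(\tau)=|e_-|^{2H}A^-(z_1+\tau e).
\end{equation}
Also, \eqref{eq:regular} implies
\begin{equation}\label{eq:boundedQV}
\sup_m\int[U_z,U_z]_m([0,1])\,\mu(\mathrm dz)<\infty.
\end{equation}

Split a dyadic interval $J$ into dyadic intervals $J'$ of length $\eta$, with
left endpoints $\tau_{J'}$. If $[jh,(j+1)h]\subset J'$, then
$$\Delta_j\Phi(\gamma)=\int_0^L\big(\Phi'(\gamma_{\tau_{J'}};r)
+O(\eta^{H/2})\big)\,\Delta_jU_{z_0+rn}\dd r.$$
By the Cauchy--Schwarz inequality and~\eqref{eq:boundedQV}, for $i=0,1$ and
$h\le\eta$,
$$[\Phi(\gamma),U_{z_i}]_m(J)=\sum_{J'}\int_0^L\Phi'(\gamma_{\tau_{J'}};r)\,
[U_{z_0+rn},U_{z_i}]_m(J')\dd r+O(\eta^{H/2}).$$
Let $m\to\infty$, using~\eqref{eq:regular}, and then let $\eta\to0$. We obtain
$$\{\Phi(\gamma),U_{z_i}\}(\tau)=\int_0^L\Phi'(\gamma_\tau;r)\,
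c_{z_0+rn,z_i}(\tau)\dd r.$$
With~\eqref{eq:densities}, this proves~\eqref{eq:chain}.

By~\eqref{eq:Q}, it remains to show that $\{b,X\}=0$. Write
$z_1+\tau e=(t(\tau),x(\tau))$. Then
$$4A^-(z_1+\tau e)=\int_0^Tg\big(U_{z_1-r\bar n}(\tau)\big)\dd r
-\int_{x(\tau)+t(\tau)}^{x(\tau)+T}g(u(0,y))\dd y.$$
The last term is a Lipschitz function $f$ of $\tau$. Hence
$[f,f]_m([0,1])=O(h^{2-2H})$, and $\{f,X\}=0$. For $r>0$, both null coordinates
of $z_1-r\bar n$ differ from those of $z_0$, so $c_{z_1-r\bar n,z_0}=0$. The
argument above, applied on the segment $r\mapsto z_1-r\bar n$, shows that the
first term also has zero bracket with $X$.
\end{proof}

\begin{remark}\label{rem:anderson}
For $F(y)=\theta y$ the reconstruction is explicit. On $\{a>0\}$,
identity~\eqref{eq:seed} gives $2\theta^2\int_0^L\gamma$. One more bracket with
$X$ gives $2\theta^2L$. Next, \eqref{eq:chain} reads
$$\Big\{\int_0^Lk\gamma,\,Y-X\Big\}
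=\nu\theta^2\int_0^L\Big(\int_r^Lk\Big)\gamma(r)^2\dd r,\qquad
\Big\{\int_0^Lk\gamma^2,\,X\Big\}=2a\int_0^Lk\gamma.$$
Alternating these two formulas produces all the moments
$\int_0^L(L-r)^j\gamma(r)\dd r$, and hence $\gamma$.
\end{remark}

\subsection{A deterministic uniqueness theorem}

\begin{proposition}\label{prop:unique}
Let $(u,g)$ and $(\tilde u,\tilde g)$ be regular pairs, the first of them
active. If $u=\tilde u$ on $S\cup S'$, then $u=\tilde u$ on $\mathcal P$ and
$g=\tilde g$ on $\R$.
\end{proposition}

\begin{proof}
The two pairs have the same $X$ and $Y$, and therefore the same $a$ and $Q$.
The set $O=\{a>0\}$ is open and dense in $[0,1]$.

\textit{Step 1: The identified functionals.}
Let $\mathscr A$ be the vector space of pairs
$(\Phi,\tilde\Phi)\in\mathscr F^2$ such that
$$\Phi(\gamma_\tau)=\tilde\Phi(\tilde\gamma_\tau)\qquad\text{for all }\tau\in O.$$
By~\eqref{eq:seed}, it contains $(\Phi_{g'},\Phi_{\tilde g'})$. By
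\eqref{eq:chain} and locality, it is stable under $(\partial,\partial)$ and
under $(V_g,V_{\tilde g})$.

Let $\mathscr G$ be the set of $(\psi,\tilde\psi)\in C(\R)^2$ such that
$$V_\psi\Phi(\gamma_\tau)=V_{\tilde\psi}\tilde\Phi(\tilde\gamma_\tau)
\qquad\text{for all }(\Phi,\tilde\Phi)\in\mathscr A,\ \tau\in O.$$
This is a closed vector space containing $(g,\tilde g)$. A smooth pair belongs
to it exactly when $(V_\psi,V_{\tilde\psi})$ preserves $\mathscr A$.
By~\eqref{eq:commutator}, $(g^{(j)},\tilde g^{(j)})\in\mathscr G$ for all
$j\ge0$. The function
$$c\longmapsto V_{g(\cdot+c)}\Phi(\gamma_\tau)
-V_{\tilde g(\cdot+c)}\tilde\Phi(\tilde\gamma_\tau)$$
is real analytic on $\R$, because the profiles are bounded. All its
derivatives vanish at $0$. Thus $(g(\cdot+c),\tilde g(\cdot+c))\in\mathscr G$
for every $c\in\R$.

\textit{Step 2: Averaging the translates.}
For $\epsilon>0$, set $g_\epsilon(y)=\int_\R g(y+c)e^{-\epsilon|c|}\dd c$, and
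define $\tilde g_\epsilon$ likewise. By~\eqref{eq:growth} the integrals
converge locally uniformly, so $(g_\epsilon,\tilde g_\epsilon)\in\mathscr G$.
Since $g\ge0$ and $g\not\equiv0$,
$$0<e^{-\epsilon|y|}g_\epsilon(0)\le g_\epsilon(y)\le e^{\epsilon|y|}g_\epsilon(0),$$
and the same holds for $\tilde g_\epsilon$. Divide the pair by
$g_\epsilon(0)+\tilde g_\epsilon(0)$ and let $\epsilon\to0$ along a suitable
sequence. We find a pair of \emph{constants}
$$(\alpha,\tilde\alpha)\in\mathscr G,\qquad \alpha,\tilde\alpha\ge0,\qquad
\alpha+\tilde\alpha=1.$$
By symmetry we may assume $\alpha\ge\tilde\alpha$, so that $\alpha>0$.

\textit{Step 3: A Radon transform.}
Fix $\tau\in O$ and drop it from the notation. We have
$$\partial^iV_\alpha^j\Phi_{g'}(\gamma)=\int_0^L(\alpha r)^jg^{(1+i+j)}(\gamma(r))\dd r.$$
By Steps 1 and 2, these numbers agree with their counterparts for
$(\tilde\alpha,\tilde g,\tilde\gamma)$. Analyticity in $(c,k)$ then gives
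\begin{equation}\label{eq:radon}
\int_0^Lg'\big(\gamma(r)+c+k\alpha r\big)\dd r
=\int_0^L\tilde g'\big(\tilde\gamma(r)+c+k\tilde\alpha r\big)\dd r,
\qquad c,k\in\R.
\end{equation}

Let $\mathscr S_0$ be the set of Schwartz functions whose Fourier transform
lies in $C_c^\infty(\R\setminus\{0\})$. A continuous function of at most linear
growth is orthogonal to $\mathscr S_0$ if and only if it is affine. For
$\varphi\in\mathscr S_0$, put $G_\varphi(y)=\int g'(y+c)\varphi(c)\dd c$, and
define $\tilde G_\varphi$ likewise.

For each $j$ there is a Schwartz function $\varphi_j$ with
$\varphi_j^{(j)}=\varphi$. Integrate~\eqref{eq:radon} against
$\varphi_j(c)\dd c$. The left side becomes
$$\int_0^L\!\!\int_\R g'(\gamma(r)+c)\,\varphi_j(c-k\alpha r)\dd c\dd r.$$
Differentiating $j$ times at $k=0$ yields
\begin{equation}\label{eq:moments}
\int_0^Lf(\alpha r)\,G_\varphi(\gamma(r))\dd r
=\int_0^Lf(\tilde\alpha r)\,\tilde G_\varphi(\tilde\gamma(r))\dd r
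\end{equation}
for $f(r)=r^j$. By the Weierstrass theorem, \eqref{eq:moments} holds for every
continuous $f$.

\textit{Step 4: The case where $g'$ is not affine.}
Suppose that $\alpha>\tilde\alpha$. Taking $f$ supported in
$(\tilde\alpha L,\infty)$ shows that $G_\varphi(\gamma(L))=0$ for all
$\varphi\in\mathscr S_0$. Then $g'$ is affine, a contradiction. So
$\alpha=\tilde\alpha$, and~\eqref{eq:moments} gives
$G_\varphi(\gamma(r))=\tilde G_\varphi(\tilde\gamma(r))$ for all $r$ and
$\varphi$.

Hence $c\mapsto g'(\gamma(r)+c)-\tilde g'(\tilde\gamma(r)+c)$ is affine, and
$$g'''(\gamma(r)+c)=\tilde g'''(\tilde\gamma(r)+c),\qquad r\in[0,L],\ c\in\R.$$
Since $\gamma(0)=X(\tau)=\tilde\gamma(0)$, we get $g'''=\tilde g'''$. Thus
$\gamma(r)-\tilde\gamma(r)$ is a period of $g'''$ for each $r$. The function
$g'''$ is not constant, for otherwise $g'$ would be a polynomial, and affine
by~\eqref{eq:growth}. Its group of periods is therefore discrete. By
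continuity, $\gamma=\tilde\gamma$.

\textit{Step 5: The case where $g'$ is affine.}
As $g$ is nonnegative and nonconstant, $g''$ is a constant $q>0$. The left side
of~\eqref{eq:radon} depends on $k$, so $\tilde\alpha>0$. Since $G_\varphi=0$,
identity~\eqref{eq:moments} shows that $\tilde g'$ is affine too.
Differentiating~\eqref{eq:radon} in $c$ gives $\tilde g''=q$. By induction,
$$V_{g'}^j\Phi_{g'}(\gamma)=q^j\int_0^L\frac{(L-r)^j}{j!}\,g'(\gamma(r))\dd r.$$
Because $(g',\tilde g')\in\mathscr G$, the functions $g'(\gamma)$ and
$\tilde g'(\tilde\gamma)$ have the same moments, and so they are equal. Thus
$\gamma-\tilde\gamma$ is constant. It vanishes at $r=0$, so
$\gamma=\tilde\gamma$.

\textit{Step 6: The coefficient.}
Since $O$ is dense, $u=\tilde u$ on $\mathcal P$. In particular, the sums
$[U_{z_0+rn},Y]_m(J)$ are the same for both pairs. By~\eqref{eq:regular},
\eqref{eq:densities} and continuity,
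$\int_0^rg(\gamma_\tau)=\int_0^r\tilde g(\gamma_\tau)$ for all $r$ and $\tau$.
So $g=\tilde g$ on the interval $u(\mathcal P)$. This interval is not a point,
because $\{X,Y\}\not\equiv0$. Analyticity gives $g=\tilde g$ on $\R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We use the following standard fact. Let $\Pi$ and $\Theta$ be Borel maps from a
standard Borel space into Polish spaces, with $\Theta$ constant on the fibres
of $\Pi$. Then $\Theta=\mathcal R\circ\Pi$ for some Borel map $\mathcal R$.
Indeed, for a Borel set $E$, the sets $\Pi(\{\Theta\in E\})$ and
$\Pi(\{\Theta\notin E\})$ are disjoint and analytic. Lusin's
theorem~\cite[Theorem~14.7]{Kechris} separates them by a Borel set. So $\Theta$
is $\sigma(\Pi)$-measurable, and the Doob--Dynkin lemma applies.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A function $g$ is real analytic if and only if, for each integer $N$, there is
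an integer $M$ such that $g$ is smooth on $[-N,N]$ with $|g^{(j)}|\le M^{j+1}j!$
there for all $j$. For fixed $N$ and $M$ this condition is closed in $C(\R)$.
It follows that $\mathscr K_0$ is Borel, and that the regular active pairs form
a Borel subset of $C(\mathcal D)\times C(\R)$.

On this set, let $\Pi(u,g)=u|_{S\cup S'}$ and $\Theta(u,g)=(u|_{\mathcal P},g)$.
By Proposition~\ref{prop:unique}, $\Theta=\mathcal R\circ\Pi$ with $\mathcal R$
Borel. By Lemma~\ref{lem:regular}, every solution satisfying
Condition~\ref{cond:main} gives a pair in this set almost surely.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $F$ be a nonzero constant, and let $\phi\ne0$ be smooth with compact
support in the interior of $\mathcal P$. By the Cameron--Martin theorem, the
laws of $u$ and $u+\phi$ are equivalent. A map that recovers $u|_{\mathcal P}$
almost surely would also recover $(u+\phi)|_{\mathcal P}$. This is impossible,
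since the two fields have the same traces. The same argument applies to
additive noise in the settings of Theorems~\ref{thm:string}
and~\ref{thm:snapshot}.

Now take $H=1/2$, zero initial data, and a smooth Lipschitz $F$ equal to $1$ on
$[-1,1]$. Let $u^1$ be the solution with $F\equiv1$, and fix a backward cone
containing $\mathcal P$. If $|u^1|<1$ on the cone, then $u=u^1$ there. Choose
$|\phi|\le1/2$. The same contradiction arises on the event that $|u^1|<1/2$ on
the cone, which has positive probability. Hence Theorem~\ref{thm:main} is false
for general smooth nonconstant $F$.
\end{remark}

\section{Estimation and reconstruction from a single trace}\label{sec:applications}

\subsection{Estimators from discrete observations}

Suppose that we observe only the $2(2^m+1)$ numbers
$$\Pi_mu=\big(X(j2^{-m}),\,Y(j2^{-m})\big)_{0\le j\le2^m}.$$
Let $\mathscr K\subset\mathscr K_0$ be the union of an increasing sequence
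$(\mathscr K_K)_{K\ge1}$ of compact subsets of $C(\R)$. One example is a
parametric family $\{\theta^2F^2:\theta>0\}$. By Montel's theorem, another is
the nonparametric class of all nonconstant $F^2$ for which $F$ extends
holomorphically, with bounded derivative, to some strip around $\R$.

\begin{theorem}[Strong consistency]\label{thm:estimator}
There are Borel functions $(\widehat u_m,\widehat g_m)$ of $\Pi_mu$, with values
in $C(\mathcal P)\times C(\R)$, such that
$$(\widehat u_m,\widehat g_m)\longrightarrow\big(u|_{\mathcal P},F^2\big)
\qquad\text{almost surely,}$$
whenever Condition~\ref{cond:main} holds and $F^2\in\mathscr K$.
\end{theorem}

\begin{proof}
Let $\mathscr R_K$ be the set of $K$-regular pairs with $g\in\mathscr K_K$. The
left side of~\eqref{eq:regular} is continuous in $(u,g)$, so $\mathscr R_K$ is
compact by the Arzel\`a--Ascoli theorem.

Given the data, take the least $K$ for which some element of $\mathscr R_K$
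reproduces them. Select such an element and restrict its first component to
$\mathcal P$. If there is no such $K$, return a fixed pair. The selection can
be made Borel, because a continuous surjection between compact metric spaces
has a Borel right inverse.

Almost surely, the true pair is active and lies in some $\mathscr R_{K_*}$. All
the selected pairs then lie in $\mathscr R_{K_*}$. Any limit point of them is
regular and agrees with $u$ at all dyadic points of $S$ and $S'$, hence on
$S\cup S'$. By Proposition~\ref{prop:unique}, its restriction is
$(u|_{\mathcal P},F^2)$.
\end{proof}

For the model with coefficient $\theta F$ studied in~\cite{LW}, fix $y$ with
$F(y)\ne0$. Then $\widehat g_m(y)^{1/2}/|F(y)|$ is a strongly consistent
estimator of $\theta$ that uses only two time series.

\subsection{One sensor on a finite string}

On a finite string the wave returns after a reflection, so one sensor can play
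the roles of both $S$ and $S'$.

\begin{theorem}\label{thm:string}
Let $u$ solve~\eqref{eq:SWE} on $[0,\ell]$, with Neumann boundary conditions
and space-time white noise. Assume \textnormal{(A1)} and \textnormal{(A2)}. Let
$x_*\in(0,\ell)$ with $x_*\ne\ell/2$, and let $T_*>2\ell$. There is a Borel map,
depending only on $\ell$, $x_*$ and $T_*$, which almost surely recovers from
$(u(t,x_*))_{0\le t\le T_*}$ the function $F^2$ and all the values
$$u(t,x),\qquad 0\le x\le\ell,\quad |x-x_*|\le t\le T_*-2\ell.$$
\end{theorem}

The midpoint is excluded because it cannot distinguish a motion from its
mirror image.

\begin{proof}
Let $\pi(y)=\operatorname{dist}(y,2\ell\mathbb Z)$, and extend $u$ by
$u(t,y)=u(t,\pi(y))$. By the method of images, \eqref{eq:mild} holds, provided
each integrand $f$ is replaced by its folding
$\pi_*f(y)=\sum_{\pi(y')=y}f(y')$ on $[0,\ell]$. The inner product of $\Hh$
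becomes $\int_0^\ell\pi_*f\,\pi_*f'$. Burkholder's inequality gives (A3), and
also Lemma~\ref{lem:basic}(i) for bounded $h$, both with $H=1/2$.

Let $(x',x'')$ be $(-x_*,x_*)$ or $(x_*,2\ell-x_*)$. Take $L=x''-x'$ and
$S=[\epsilon,T_*-L]\times\{x'\}$, with $\epsilon>0$ small. Both traces are
observed, and $e_+=e_->0$.

We check Proposition~\ref{prop:cov} in this setting. Redefine $\delta(z,z')$ as
the minimum of $1$ and of the numbers $\pi(z_\iota-z'_{\iota'})$, omitting
those for which $\iota=\iota'$ and $z_\iota=z'_\iota$. Step~1 is unchanged.
After folding, a strip of either family with null coordinate $w$ follows the
curve $s\mapsto\pi(s-w)$, and
$$|\pi(s-w)-\pi(s-w')|=\min\{\pi(w-w'),\,\pi(2s-w-w')\}.$$
For two strips with null coordinates $w$ and $w'$, we therefore have
$$\varrho(\chi,\chi')\le Ch\big(h+\1_{\{\pi(w-w')\le Ch\}}\big).$$
This gives the final bound in~\eqref{eq:rho1}. As $e_+=e_-$, it also
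gives~\eqref{eq:rho2}. A strip overlaps itself under folding only during a set
of times of measure $O(h)$, so~\eqref{eq:diagonal} holds up to $O(h^2)$. This
proves~\eqref{eq:cov}.

Now let $z\in\operatorname{supp}\mu$ and $z'\in\{z_0,z_1,z\}$. Up to a common
additive constant, the null coordinates of $z_0+rn$ and $z_1-r\bar n$ are
$(0,2x'+2r)$ and $(-2r,2x'')$. Each difference that enters $\delta(z,z')$ is
thus either of the form $c\pm2r$, or one of $\pm2x'$, $\pm2x''$ and
$\pm2(x''-x')$. The latter are congruent to $\pm2x_*$ or $\pm4x_*$ modulo
$2\ell$, and so they do not belong to $2\ell\mathbb Z$. Hence $\delta^{-1/2}$
is $\mu$-integrable, and Lemma~\ref{lem:regular} holds.

The map $\mathcal R$ of Section~\ref{subsec:proof} therefore recovers $F^2$ and
$u|_{\mathcal P}$. As $\epsilon\downarrow0$ along a sequence, the folded
parallelograms for the two choices of $(x',x'')$ cover a set whose closure
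contains the stated region.
\end{proof}

\subsection{One snapshot in dimensions two and three}

Let $d\in\{2,3\}$ and $H\in(0,1)$. Consider
\begin{equation}\label{eq:SWEd}
\partial_t^2u=\Delta u+F(u)\dot W,\qquad x\in\R^d,
\end{equation}
where $\dot W$ is white in time and has spatial covariance proportional to
$|x|^{2H-2}$. We normalize it as $W=\Lambda^{-\sigma}\mathcal W$. Here
$\mathcal W$ is a cylindrical Wiener process on $L^2(\R^d)$, and
$$\Lambda=(-\Delta)^{1/2},\qquad \sigma=d/2-1+H\in(0,d/2).$$

Suppose that $F$ is Lipschitz, $F(0)=0$, and $u_0,v_0\in C_c^\infty(\R^d)$.
There is a unique mild solution, and it has continuous paths and locally
bounded moments of all orders~\cite{Dalang,DQ,DS,MS}. By Picard iteration,
$u(t)=u(t,\cdot)$ is supported in a fixed ball for $t\le T$. With
$f_s=F(u(s))$, the mild equation can be written as (see~\cite{DQ})
\begin{equation}\label{eq:mildd}
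u(t)=I_0(t)+\int_0^t\frac{\sin((t-s)\Lambda)}{\Lambda}\,f_s\,
\Lambda^{-\sigma}\mathrm d\mathcal W_s.
\end{equation}

\begin{theorem}[Reconstruction from one snapshot]\label{thm:snapshot}
For each $T>0$ there is a Borel map $\mathcal R_T$ on $C(\R^d)$, depending only
on $d$, $H$ and $T$, with the following property. If $F$, $u_0$ and $v_0$ are
as above, and $g=F^2$ is $C^1$ with isolated critical points, then
$$\mathcal R_T\big(u(T)\big)=\big(u,\,F^2(u)\big)\big|_{[0,T]\times\R^d}
\qquad\text{almost surely.}$$
In particular, distinct initial data $(u_0,v_0)$ give mutually singular laws of
$u(T)$.
\end{theorem}

The proof uses a version of Proposition~\ref{prop:cov} in frequency space.
Write $\widehat w(\xi)=\int e^{-i\xi\cdot x}w(x)\dd x$ and
$e_\eta(x)=e^{-i\eta\cdot x}$. Let $\mathbb A=\{1\le|\xi|<2\}$ and $N=2^m$. For
$\varphi\in C(\mathbb S^{d-1})$ and $\lambda\ge0$, set
$$B_N^{\varphi,\lambda}(w,w')=N^{2H}\int_{N\mathbb A}\varphi(\xi/|\xi|)
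\cos(\lambda|\xi|)\,\widehat w(\xi)\,\overline{\widehat{w'}(\xi)}\dd\xi.$$

\begin{lemma}\label{lem:spectral}
Fix $0<t\le t'\le T$, $\eta\in\R^d$ and $\varphi$. Put
$c_H=\frac14\int_1^2r^{-1-2H}\dd r$. Almost surely,
\begin{multline}\label{eq:spectral}
\lim_{N\to\infty}B_N^{\varphi,t'-t}\big(e_\eta u(t),u(t')\big)\\
=c_H\big(1+\1_{\{t=t'\}}\big)\int_{\mathbb S^{d-1}}\varphi(\omega)\int_0^t
\cos\big((t-s)\,\omega\cdot\eta\big)\,\widehat{g(u(s))}(\eta)\dd s\dd\omega.
\end{multline}
\end{lemma}

\begin{proof}
The free wave is smooth with compact support, so it does not contribute. Let
$N\ge2|\eta|$. Define $\Psi_s:L^2(\R^d)\to L^2(N\mathbb A)$ by
$$\Psi_sw(\xi)=N^H\1_{\{s<t\}}\frac{\sin((t-s)|\xi+\eta|)}{|\xi+\eta|}\,
\widehat{f_s\Lambda^{-\sigma}w}(\xi+\eta).$$
Define $\Psi_s'$ in the same way with $(t',0)$ in place of $(t,\eta)$. By
\eqref{eq:mildd}, we must study a uniformly bounded sesquilinear form in the
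martingales $M=\int\Psi\,\mathrm d\mathcal W$ and
$M'=\int\Psi'\,\mathrm d\mathcal W$.

The Hardy--Littlewood--Sobolev and H\"older inequalities give
$$\norm{\Psi_s}_{\mathrm{op}}\le CN^{H-1}\norm{f_s}_{L^{d/\sigma}}.$$
Since $2\sigma=d-2+2H<d$, we also have
$$\norm{\Psi_s}_{\mathrm{HS}}^2\le CN^{2H-2}\int_{N\mathbb A}\int_{\R^d}
|\widehat f_s(\zeta)|^2|\xi-\zeta|^{-2\sigma}\dd\zeta\dd\xi
\le C\norm{f_s}_{L^2}^2.$$
The same bounds hold for $\Psi'$. By the second bound, $M$ and $M'$ have fourth
moments bounded uniformly in $N$. By the first, the martingale terms in It\^o's
formula for our form are $O(N^{H-1})$ in $L^2(\Omega)$. They tend to zero
almost surely along $N=2^m$.

The remaining term in It\^o's formula is
$$(2\pi)^{-d}\int_0^t\!\int_{\R^d}\widehat f_s(\zeta+\eta)\,
\overline{\widehat f_s(\zeta)}\,k_N(s,\zeta)\dd\zeta\dd s,$$
where
$$k_N(s,\zeta)=\int_{\mathbb A}\varphi\Big(\frac y{|y|}\Big)
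\frac{\cos((t'-t)N|y|)\,\sin((t-s)|Ny+\eta|)\,\sin((t'-s)N|y|)}
{|y+\eta/N|\;|y|\;|y-\zeta/N|^{2\sigma}}\dd y.$$
These kernels are uniformly bounded. With $\omega=y/|y|$, we have
$|Ny+\eta|=N|y|+\omega\cdot\eta+O(1/N)$. For fixed $s<t$ and $\zeta$, the
Riemann--Lebesgue lemma in the radial variable gives
$$k_N(s,\zeta)\longrightarrow c_H\big(1+\1_{\{t=t'\}}\big)
\int_{\mathbb S^{d-1}}\varphi(\omega)\cos\big((t-s)\,\omega\cdot\eta\big)\dd\omega.$$
We conclude by dominated convergence and the identity
$(2\pi)^{-d}\int\widehat f_s(\zeta+\eta)\overline{\widehat f_s(\zeta)}\dd\zeta
=\widehat{f_s^2}(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:snapshot}]
Consider the pairs $(u,g)\in C([0,T]\times\R^d)\times C^1(\R)$ with the
following properties. The function $u$ has compact support. The function $g$ is
nonnegative, vanishes at $0$, and has isolated critical points. Finally,
\eqref{eq:spectral} holds for all $0<t\le t'\le T$ in $T\mathbb Q$, all
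$\eta\in\mathbb Q^d$, and all $\varphi$ in a fixed countable dense set
containing $1$.

These pairs form a Borel set. It contains the solution almost surely, by
Lemma~\ref{lem:spectral}. As in Section~\ref{subsec:proof}, it suffices to show
that two such pairs with $u(T)=\tilde u(T)$ satisfy $g(u)=\tilde g(\tilde u)$
and $u=\tilde u$.

\textit{Step 1: Recovery of $g(u)$.}
Fix a rational $\eta\ne0$. Let $D(s)$ be the Fourier transform of
$g(u(s))-\tilde g(\tilde u(s))$ at $\eta$. Since $d\ge2$, the numbers
$\omega\cdot\eta$ fill the interval $[-|\eta|,|\eta|]$. Thus
\eqref{eq:spectral} with $t=t'=T$ gives
$$\int_0^T\cos\big((T-s)\rho\big)D(s)\dd s=0,\qquad |\rho|\le|\eta|.$$
So $D$ is orthogonal to all polynomials in $(T-s)^2$, and $D=0$. Hence
$g(u)=\tilde g(\tilde u)$. In particular, the two pairs share the function
$$\mathcal E_t(x)=\int_0^t\!\int_{\mathbb S^{d-1}}
g\big(u(s,x+(t-s)\omega)\big)\dd\omega\dd s.$$

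\textit{Step 2: Recovery of $g'(u)$.}
Fix $t\in T\mathbb Q\cap(0,T)$ and write $B_N(w)=B_N^{1,T-t}(w,u(T))$. If $P$ is
a trigonometric polynomial with rational frequencies, \eqref{eq:spectral} says
that
\begin{equation}\label{eq:linear}
B_N(Pu(t))\longrightarrow c_H\int P\,\mathcal E_t.
\end{equation}
Let $|w|_*=\limsup_{y\to0}|y|^{-H}\norm{w(\cdot+y)-w}_{L^2}$. By
\eqref{eq:spectral} with $t'=t$, $\eta=0$ and $\varphi=1$, the numbers
$N^H\norm{\widehat{u(t)}}_{L^2(N\mathbb A)}$ are bounded, and likewise at time
$T$. Summing over dyadic shells gives $|u(t)|_*<\infty$. Conversely, averaging
Plancherel's identity for $w(\cdot+y)-w$ over $|y|\le1/N$ gives
$\limsup_NN^H\norm{\widehat w}_{L^2(N\mathbb A)}\le C|w|_*$. Therefore
\begin{equation}\label{eq:continuity}
\limsup_N|B_N(w)|\le C|w|_*.
\end{equation}

Let $\mathcal B$ be a closed ball whose interior contains the supports of
$u(t)$ and $\mathcal E_t$. Since $g$ is $C^1$, $g(0)=0$ and $H<1$, any two such
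polynomials $P$ and $P_1$ satisfy
$$\big|Pg(u(t))-P_1u(t)\big|_*\le|u(t)|_*\,\sup_{\mathcal B}\big|Pg'(u(t))-P_1\big|.$$
Let $P_1$ approximate $Pg'(u(t))$ uniformly on $\mathcal B$. Then
\eqref{eq:linear} and~\eqref{eq:continuity} give
$$B_N\big(Pg(u(t))\big)\longrightarrow c_H\int P\,g'(u(t))\,\mathcal E_t.$$
By Step 1 the left side is the same for both pairs. So
$g'(u(t))\mathcal E_t=\tilde g'(\tilde u(t))\mathcal E_t$.

Where $g(u(t))>0$, we have $\mathcal E_t>0$. Where $g(u(t))=0$, both
derivatives vanish, because $g$ and $\tilde g$ are nonnegative. By continuity,
$g'(u)=\tilde g'(\tilde u)$ on $[0,T]\times\R^d$.

\textit{Step 3: Recovery of $u$.}
On a small connected neighbourhood of a point where $g'(u)\ne0$, we can write
$\tilde u=\phi(u)$, where $\phi$ is $g$ followed by a local inverse of
$\tilde g$. By Step 2, $\phi'=1$ on the interval of values taken by $u$ there.
So $u-\tilde u$ is locally constant on the open set $\{g'(u)\ne0\}$.

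Outside this set, $u$ and $\tilde u$ take values in the countable critical sets
of $g$ and $\tilde g$. The continuous function $u-\tilde u$ therefore takes only
countably many values, and it is constant. It vanishes at time $T$, so
$u=\tilde u$.

\textit{Step 4: The initial data.}
For $\phi\in C_c^\infty(\R^d)$, \eqref{eq:mildd} gives
$\norm{\langle u(t)-I_0(t),\phi\rangle}_2=O(t^{3/2})$. Hence
$2^m\langle u(2^{-m})-u(0),\phi\rangle\to\langle v_0,\phi\rangle$ almost surely.
Both $u_0$ and $v_0$ are thus recovered by fixed Borel functions of $u(T)$,
which proves the mutual singularity.
\end{proof}

\end{document}
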